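\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{A short proof of the general elephant theorem for
threefold divisorial contractions to compound Du Val points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Text}[Definition]{}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\numberwithin{equation}{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
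\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
Kawakita proved that if a threefold divisorial contraction $Y \to X$
sends its exceptional divisor to a compound Du Val point, then a general
anticanonical surface of $Y$ has at worst Du Val singularities.
We give a short proof by looking at the base scheme of $|-K_Y|$.
Unless a hyperplane section of $X$ already gives the required surface,
either the sheaf $\cO_Y(-K_Y)$ is globally generated or the base locus is
one rational curve joining two quotient singularities.
\end{abstract}

\section{Introduction}\label{sec:intro}
The purpose of this paper is to simplify the proof of the main theorem of
M.\@ Kawakita's paper \cite{Ka03}.

M.\@ Reid observed that every threefold terminal singularity carries an
anticanonical surface with a Du Val singularity \cite{Re87}. His general
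elephant conjecture asks for such a surface along a whole fibre of an
extremal contraction. For birational contractions whose fibre is an
irreducible curve it was proved in \cite{Mo88} and \cite{KoMo92}.
Kawakita settled the case of a divisor contracted to a Gorenstein point.

\begin{Theorem}[Kawakita]\label{thm:main}
Let $f\colon (Y \supset E) \to (X \ni P)$ be a germ of a threefold
divisorial contraction, and suppose that the image of its exceptional
divisor $E$ is a cDV point $P$. Then a general member of $|-K_Y|$ is a
normal surface with at worst Du Val singularities.
\end{Theorem}

The proof in \cite{Ka03} divides the contractions into numerical types.
In each of the non-trivial types it finds normal forms, at the
non-Gorenstein points, of the curve cut out on $E$ by a general hyperplane
section of $X$. It then builds a Du Val section type by type, using the
equations of terminal singularities. Two cases that were omitted there are
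supplied in \cite{Ka05} and \cite{KaE}. The paper \cite{Ka05} also extends
the theorem to non-Gorenstein $P$ by the same method. I know of no proof
along other lines, although I have not been able to compare with the
account in the book \cite{Ka23}.

We start instead from the base scheme $B$ of $|-K_Y|$, on which $-K_Y$
turns out to have no sections (\ref{prp:base}). If $B$ is finite, this says
that $\cO_Y(-K_Y)$ is globally generated. The theorem then follows from
Reid's local observation, whatever the singularities of $Y$ are.
If $B$ is not finite, a comparison of Euler characteristics gives a reduced
irreducible base curve $\Gamma$ on which $-K_Y$ has no sections.
This condition forces $\Gamma$ to join two quotient singularities, and a
count of degrees shows that a general anticanonical surface is Du Val along
$\Gamma$. Thus only one configuration needs a local study of the surface.
We use neither the equations of non-quotient singularities nor the
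classification of contractions to smooth points.

Several ingredients are borrowed. The numerical results of Section
\ref{sec:numerical} and the easy case (\ref{txt:easy}) are due to Kawakita
\cite{Ka01}\cite{Ka02}\cite{Ka03}. So are the vanishing on a hyperplane
section of $E$, the identity (\ref{eqn:factor}) and the idea of using a
moving curve on $E$; see \cite[3.10, 4.3, 4.13--4.15]{Ka03}.
We prove all of these in the form needed, and assume no result from those
papers. Orders of semi-invariants along a curve and the map
(\ref{eqn:wedge}) come from \cite[Section 2]{Mo88}. The argument in
(\ref{lem:H1}) is familiar from rational surface singularities \cite{Li69},
and anticanonical sections are lifted from a surface in
\cite[Section 2]{KoMo92}. The contribution here is (\ref{prp:base}) and the
reduction that it allows. We do not revisit the applications to
classification in \cite{Ka03}.

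Section \ref{sec:preliminaries} lists the facts on terminal singularities
that we use and states a more precise theorem. Section \ref{sec:numerical}
contains the Riemann-Roch computation. We find the curve $\Gamma$ in Section
\ref{sec:base}, describe it in Section \ref{sec:local}, and finish the proof
in Section \ref{sec:existence}.

\section{Preliminaries and statements}\label{sec:preliminaries}
The ground field is $\bC$, and germs are analytic.

\begin{Definition}
A \textit{divisorial contraction} is a projective birational morphism
$f \colon Y \to X$ of varieties with terminal singularities such that $-K_Y$
is $f$-ample and the exceptional locus is a prime divisor $E$.
A threefold point, possibly smooth, is \textit{cDV} if a general hyperplane
section through it has at worst a Du Val singularity there.
\end{Definition}

Throughout, $f$ is as in (\ref{thm:main}), and $K_Y=f^*K_X+aE$, where $a$ is
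a positive integer. We write $H^i(\cF)$ for the stalk of $R^if_*\cF$ at $P$.
A general member of $|-K_Y|$ is the divisor of a general $\bC$-linear
combination of finitely many generators of the $\cO_{X,P}$-module
$H^0(\cO_Y(-K_Y))$. A surface is called \textit{Du Val} if it is normal with
at worst Du Val singularities.

\begin{Text}\label{txt:facts}
Let $Q \in Y$ be a germ of a threefold terminal singularity of index $r_Q$.
We use the following standard facts.
\begin{enumerate}
\item The index one cover $Y^\sharp$ is smooth or an isolated hypersurface
singularity, and $\mu_{r_Q}$ acts on it freely off the origin \cite{Re83}.
Every $\bQ$-Cartier Weil divisor on the germ is linearly equivalent to a
multiple of $K_Y$ \cite[Corollary 5.2]{Km88}.\label{itm:cover}
\item If $r_Q>1$, the germ deforms to a non-empty \textit{basket} of terminal
quotient singularities. They all have index $r_Q$, except in type c$Ax/4$,
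where one has index $4$ and the others have index $2$. If the basket is a
single point, then $Q$ is that quotient singularity
\cite{Mo85}\cite[Section 6]{Re87}.\label{itm:basket}
\item On the germ, $|-K_Y|$ has a Du Val member
\cite[(6.4)]{Re87}.\label{itm:local}
\item A member $T \in |-K_Y|$ is Du Val if and only if the pair $(Y,T)$ is
canonical. This is inversion of adjunction \cite[5.50, 5.51]{KoMo98}, since
$K_Y+T$ is Cartier.\label{itm:inversion}
\end{enumerate}
\end{Text}

The next lemma is a form of Bertini's theorem.

\begin{Lemma}\label{lem:bertini}
Suppose that $E$ is not a fixed component of $|-K_Y|$, and let
$\cG \subseteq \cO_Y(-K_Y)$ be the subsheaf generated by global sections.
If every stalk of $\cG$ contains an element whose divisor is Du Val or empty,
then a general $S \in |-K_Y|$ is Du Val.
\end{Lemma}

\begin{proof}
Take a resolution $g \colon Z \to Y$ with $g^*S=S_Z+F$, where $F$ is a fixed
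exceptional $\bQ$-divisor and $S_Z$ is a smooth member of a free system.
The divisor $T$ of a local section of $\cG$ satisfies $g^*T \ge F$.
If $(Y,T)$ is canonical near a point, then $K_Z-g^*K_Y \ge F$ over a
neighbourhood of that point. Hence $K_Z+S_Z \ge g^*(K_Y+S)$ everywhere, and
$(Y,S)$ is canonical.
\end{proof}

We shall prove the following.

\begin{Theorem}\label{thm:detail}
At least one of the following holds.
\begin{enumerate}
\item $a \le 2$, and the strict transform of a general hyperplane section
through $P$ is a Du Val member of $|-K_Y|$.\label{itm:hyperplane}
\item The sheaf $\cO_Y(-K_Y)$ is generated by global
sections.\label{itm:generated}
\item $Y$ has exactly two non-Gorenstein points $Q_1, Q_2$. They are quotient
singularities of types $\frac{1}{r_i}(1,-1,a)$ with $2 \le a<r_1<r_2$.
The base locus of $|-K_Y|$ is a smooth rational curve through both.
A general $S \in |-K_Y|$ has a singularity of type $A_{r_i-1}$ at $Q_i$ and
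is smooth elsewhere.\label{itm:curve}
\end{enumerate}
\end{Theorem}

This implies (\ref{thm:main}). In case \ref{itm:hyperplane} apply
(\ref{lem:bertini}), and in case \ref{itm:generated} apply it together with
(\ref{txt:facts}(\ref{itm:local})).

\begin{Example}
Case \ref{itm:curve} occurs among the contractions to c$D$ points in
\cite{Ka05}. The weighted blowup of
$(x_1^2+x_2^2x_4+x_3^3+x_4^9=0) \subset \bC^4$ with weights $(5,4,3,1)$ has
$(a,r_1,r_2)=(3,4,5)$. The base curve is $(x_3=x_4=0)$ in
$E \subset \bP(5,4,3,1)$.
\end{Example}

\section{Basic numerical results}\label{sec:numerical}
\begin{Text}\label{txt:notn}
Set $L=-E$. It is $f$-ample, and $-K_Y \sim aL$. Let $r$ be the least common
multiple of the local indices of $Y$. By (\ref{txt:facts}(\ref{itm:cover})),
each of $E$ and $K_Y$ is locally a multiple of the other. Hence $a$ is coprime
to $r$, the divisor $rE$ is Cartier, and locally $E \sim eK_Y$ where
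$ae \equiv 1$ modulo $r$. The positive number $rE^3$ is an integer, because
$rE$ is linearly equivalent to a difference of surfaces which avoid the
finitely many non-Gorenstein points.

Let $\pi \colon \cY \to Y$ be the orbifold whose charts are the index one
covers $Y^\sharp$. It is Gorenstein and $L$ is Cartier on it. The functor
$\pi_*$ takes invariants, so it is exact and preserves cohomology, and
$\pi_*\cO_{\cY}(jL)=\cO_Y(jL)$.
\textit{From now on, closed subschemes, intersections and sheaves are taken
on $\cY$.} We keep the same letters for divisors, and write $H^i(Z,jL)$ and
$\chi(Z,jL)$ for the cohomology and the Euler characteristic of $\cO_Z(jL)$.

Kawamata-Viehweg vanishing \cite[1-2-5, 1-2-6]{KMM87} applies when $jL-K_Y$ is
$f$-nef, and gives
\begin{align}\label{eqn:vanish}
H^i(Y,jL)=0 \qquad (i \ge 1,\ j \ge -a).
\end{align}
Put $d(j)=\chi(E,jL)$. For $j \ge -a$ it follows that $\cO_E(jL)$ has no
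higher cohomology, and that $H^0(E,jL)=H^0(Y,jL)/H^0(Y,(j+1)L)$ has dimension
$d(j)$. In particular
\begin{align}\label{eqn:d}
d(0)=1, \qquad d(j)=0 \quad (-a \le j \le -1).
\end{align}
\end{Text}

\begin{Text}\label{txt:RR}
Let $q$ run over the union of the baskets of $Y$, with $q$ of type
$\frac{1}{r_q}(1,-1,b_q)$. Define $v_q$ by $v_q \equiv \pm eb_q$ modulo $r_q$
and $1 \le v_q \le r_q/2$. It is coprime to $r_q$. Put
\begin{align*}
J=\{(r_q,v_q)\}_q, \qquad V=\sum_q v_q, \qquad
\theta_q(k)=\frac{\bar{k}(r_q-\bar{k})}{2r_q},
\end{align*}
where $\bar{k}$ is the least non-negative residue of $k$ modulo $r_q$.

The germ $P \in X$ is algebraic, being smooth or an isolated hypersurface
singularity, and $f$ is the blowup of an $\fm_P$-primary ideal. So we may
compute $d(j)$ on a projective terminal compactification of $Y$.
Reid's formula \cite[Theorem 10.2]{Re87} states that if $D \sim i_qK_Y$ at $q$
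with $0 \le i_q<r_q$, then
\begin{align}\label{eqn:RR}
\chi(D)={}&\chi(\cO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D \cdot c_2(Y)}{12}\\
\nonumber&+\sum_q\Bigl(-i_q\frac{r_q^2-1}{12r_q}
+\sum_{0 \le l<i_q}\theta_q(lb_q)\Bigr).
\end{align}
\end{Text}

\begin{Lemma}\label{lem:RR}
The function $d(j)-\frac12 j(j+a+1)E^3$ has period $r$. Moreover, with
$\Delta(j)=d(j)-d(j-a)$,
\begin{align}
aE^3&=2-V+\sum_q \frac{v_q^2}{r_q},\label{eqn:degree}\\
\Delta(j)&=1+(2-V)j+\sum_q\ \sum_{0 \le l<v_q}
\Bigl\lfloor \frac{jv_q+l}{r_q} \Bigr\rfloor.\label{eqn:Delta}
\end{align}
\end{Lemma}

\begin{proof}
The first assertion follows from (\ref{eqn:RR}) and
$d(j)=\chi(jL)-\chi((j+1)L)$. By (\ref{eqn:RR}) again,
\begin{align*}
\chi(K_Y+jL)-\chi(jL)=\tfrac12 j^2aE^3+\sum_q\theta_q(jv_q)+\textrm{constant},
\end{align*}
and $\Delta(j)$ is the increment of the left side from $j$ to $j+1$.
Since $\theta_q(k+1)-\theta_q(k)=(r_q-1-2k)/2r_q+\lfloor k/r_q \rfloor$, we get
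\begin{align*}
\Delta(j)=\Bigl(j+\frac12\Bigr)aE^3+\sum_q\Bigl(\frac{v_q(r_q-v_q)}{2r_q}
-\frac{jv_q^2}{r_q}+\sum_{0 \le l<v_q}
\Bigl\lfloor \frac{jv_q+l}{r_q} \Bigr\rfloor\Bigr).
\end{align*}
Now $\Delta(0)=1$ by (\ref{eqn:d}). This gives (\ref{eqn:degree}), and then
(\ref{eqn:Delta}).
\end{proof}

\begin{Proposition}\label{prp:numerical}
One of the following holds.
\begin{enumerate}
\item $a=1$, or $a=2$ and $d(1)=0$.\label{itm:easy}
\item $a \ge 2$, $V \le 2$, $d(1) \ge 1$ and $d(a)>d(a-1) \ge 1$.\label{itm:hard}
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $a \ge 2$. Then $d(1)=\Delta(1)=3-V$, so $V \le 3$. If $V \le 2$, then
$\Delta$ is non-decreasing, and $d(a)=\Delta(a)+1>\Delta(a-1)=d(a-1) \ge 1$.

Let $V=3$. We must show that $a=2$. The positivity of (\ref{eqn:degree})
leaves the following cases.
\begin{center}
\begin{tabular}{l|l|l}
\hline
$(v_q)$ & $(r_q)$ & $aE^3$ \\
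\hline
$3$ & $7$, $8$ & $2/7$, $1/8$ \\
$(1,2)$ & $(2,5)$, $(3,5)$, $(4,5)$, $(2,7)$
& $3/10$, $2/15$, $1/20$, $1/14$ \\
$(1,1,1)$ & $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$
& $1/n$, $1/6$, $1/12$, $1/30$ \\
\hline
\end{tabular}
\end{center}
By (\ref{txt:notn}), $a$ divides the numerator of $aE^3$. So $a=2$ unless
$a=3$, $J=\{(2,1),(5,2)\}$ and $E^3=1/10$. In that case (\ref{eqn:Delta})
gives $d(7)=\Delta(1)+\Delta(4)+\Delta(7)=0+1+2$, whereas periodicity gives
$d(7)=d(-3)+4=4$.
\end{proof}

\begin{Text}\label{txt:easy}
In case (\ref{prp:numerical}(\ref{itm:easy})), every function in $\fm_P$
vanishes to order at least $a$ along $E$. For a general hyperplane section
$T_X \ni P$, the divisor $T=f^*T_X-aE$ is therefore effective, and
$K_Y+T=f^*(K_X+T_X)$. Since $(X,T_X)$ is canonical, $T$ does not contain $E$
and $(Y,T)$ is canonical. This is (\ref{thm:detail}(\ref{itm:hyperplane})).

\textit{For the rest of the paper we assume
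\textup{(\ref{prp:numerical}(\ref{itm:hard}))}.} As $d(1) \ge 1$, we can fix
$\eta \in H^0(Y,L)$ whose divisor $H$ does not contain $E$. Let
$\sigma \in H^0(Y,aL)$ define a general $S \in |-K_Y|$. Since
$aH \in |-K_Y|$, the surface $S$ does not contain $E$ either.
\end{Text}

\section{The base scheme of the anticanonical system}\label{sec:base}
\begin{Lemma}\label{lem:H1}
Let $T \in |nL|$ with $n \ge 1$ and $E \not\subseteq T$. If $j \ge n-a$, then
$H^1(\cF)=0$ for every coherent quotient $\cF$ of a finite direct sum of
copies of $\cO_T(jL)$.
\end{Lemma}

\begin{proof}
The groups $H^1(Y,jL)$ and $H^2(Y,(j-n)L)$ vanish by (\ref{eqn:vanish}), so
$H^1(T,jL)=0$. The fibres of $T \to X$ have dimension at most one, so $H^1$ is
right exact on coherent sheaves on $T$.
\end{proof}

Let $B \subset \cY$ be the base scheme of the line bundle $aL$. It is
supported in $H \cap E$. By a \textit{curve} we mean a reduced irreducible
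closed subscheme of $E$ of dimension one. The next proposition is the main
step.

\begin{Proposition}\label{prp:base}
\begin{enumerate}
\item $H^0(B,aL)=0$.\label{itm:nosection}
\item If $B$ contains no curve, then $\cO_Y(-K_Y)$ is generated by global
sections.\label{itm:finite}
\item If $B$ contains a curve, then it contains a curve $\Gamma$ with
$H^0(\Gamma,aL)=0$.\label{itm:Gamma}
\end{enumerate}
\end{Proposition}

\begin{proof}
(\ref{itm:nosection})
Let $\cI \subseteq \cO_S$ be the ideal of $B$ in $S$. By the definition of
$B$, the sheaf $\cI(aL)$ is a quotient of a direct sum of copies of $\cO_S$.
So $H^1(\cI(aL))=0$ by (\ref{lem:H1}). Also $H^1(\cO_Y)=0$. Hence both maps
\begin{align*}
H^0(Y,aL) \to H^0(S,aL) \to H^0(B,aL)
\end{align*}
are surjective. Their composite is zero.

(\ref{itm:finite})
The global sections give an exact sequence
$\cO_{\cY}^{\oplus N} \to \cO_{\cY}(aL) \to \cO_B(aL) \to 0$, and $\pi_*$
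keeps it exact. The sheaf $\pi_*\cO_B(aL)$ has finite support and no sections,
so it is zero.

(\ref{itm:Gamma})
Remove the isolated and embedded points of $B$ to obtain $B'$. Then
$H^0(B',aL)=0$ by (\ref{itm:nosection}), and $H^1(\cO_{B'})=0$ by
(\ref{lem:H1}). Thus
\begin{align}\label{eqn:chi.drop}
\chi(B',aL) \le 0<\chi(\cO_{B'}).
\end{align}
The sheaf $\cO_{B'}$ has a finite filtration whose quotients $\cF_i$ are
torsion-free sheaves on curves $\Gamma_i \subseteq B'$. To construct it,
restrict to a curve in the support, divide by the torsion, and repeat with the
kernel. A non-zero section of $aL$ on $\Gamma_i$ gives an injection
$\cF_i \to \cF_i(aL)$ whose cokernel has finite support, whence
$\chi(\cF_i) \le \chi(\cF_i(aL))$. By (\ref{eqn:chi.drop}) this cannot happen
for every $i$.
\end{proof}

It remains to prove (\ref{thm:detail}(\ref{itm:curve})) when there is a curve
$\Gamma$ as in (\ref{prp:base}(\ref{itm:Gamma})). We fix one, and put
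$\delta=(L \cdot \Gamma)>0$.

\begin{Text}\label{txt:duality}
For $T$ as in (\ref{lem:H1}), $Z=T \cap E$ is a complete intersection in
$\cY$. It has no embedded points, $(L \cdot Z)=nE^3$, and
$\omega_Z=\cO_Z((n-a-1)L)$. For a coherent sheaf $\cF$ on $Z$ we have
\begin{align}\label{eqn:duality}
H^1(\cF)^* \cong \Hom(\cF,\omega_Z).
\end{align}
This is Serre duality on the image of $Z$ in $Y$, combined with duality for
the finite maps from the charts.
\end{Text}

\begin{Lemma}\label{lem:Gamma}
We have $rE^3 \ge 2$, and $\chi(\Gamma,jL)=0$ for $j=a$ and for
$-a \le j \le -1$.
\end{Lemma}

\begin{proof}
The curve $\Gamma$ lies in $C=H \cap E$. Since $\chi(C,aL)=d(a)-d(a-1)>0$, we
have $\Gamma \neq C$. Every curve has degree at least $1/r$ with respect to
$L$, so $E^3=(L \cdot C) \ge 2/r$.

For the given $j$ the group $H^0(\Gamma,jL)$ vanishes, by the choice of
$\Gamma$ or because the degree is negative. By (\ref{lem:H1}) with $T=H$, we
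have $H^1(\Gamma,jL)=0$ for $j \ge 1-a$. Finally $H^1(\Gamma,-aL)$ is dual to
$\Hom(\cO_\Gamma,\cO_C)$, the space of sections of $\cO_C$ killed by the ideal
of $\Gamma$. This ideal is non-zero, and $H^0(\cO_C)=\bC$ because
$H^1(E,-L)=0$. So the space is zero.
\end{proof}

\section{Local analysis along the base curve}\label{sec:local}
\begin{Text}\label{txt:order}
Let $Q \in Y$ be a point of index $r_Q>1$. Trivialise $L$ on $Y^\sharp$ by a
semi-invariant generator. The local sections of $\cO_Y(jL)$ become the
semi-invariant functions of one character, and we say that these have
\textit{weight} $j \in \bZ/(r_Q)$.

Let $N \subset S$ be a curve. By (\ref{lem:H1}) we have $H^1(\cO_N)=0$, so the
image of $N$ in $Y$ is $\bP^1$. Suppose that $Q \in N$. Let $\ord$ be the
order of vanishing along a branch of the preimage $N^\sharp \subset Y^\sharp$,
normalised so that a uniformising parameter of $\bP^1$ has order one.
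A semi-invariant has order in $\frac{1}{r_Q}\bZ \cup \{\infty\}$.
Let $w_Q(j)$ be the least order of a semi-invariant of weight $j$. Then
\begin{align*}
w_Q(i)+w_Q(j)-w_Q(i+j) \in \bZ_{\ge 0}, \qquad
w_Q(j)=0 \iff r_Q \mid j.
\end{align*}
The line bundle $\pi_*\cO_N(jL)$ on $\bP^1$ is generated at $Q$ by a section
of order $w_Q(j)$. Computing its degree, we obtain
\begin{align}\label{eqn:chi}
\chi(N,jL)=1+j(L \cdot N)-\sum_{Q \in N}w_Q(j).
\end{align}

Suppose that $Q$ is a quotient singularity $q$, with coordinates
$x_1,x_2,x_3$ of type $\frac{1}{r_q}(1,-1,b_q)$. The divisor $x_3=0$ is
anticanonical. So, after exchanging $x_1$ and $x_2$ if necessary,
\begin{align*}
\wt(x_1,x_2,x_3)=(u,-u,a), \qquad uv_q \equiv 1 \pmod{r_Q}.
\end{align*}
Each $w_Q(j)$ is attained by a monomial. Likewise some invariant monomial has
order one. It is divisible by $x_1$, $x_2$ or $x_3^{r_Q}$, so it is a product
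of monomials of weights $u$ and $-u$. Hence
\begin{align}\label{eqn:factor}
w_Q(u)+w_Q(-u)=1.
\end{align}

In this section we take $N=\Gamma$. Then (\ref{lem:Gamma}) says that
\begin{align}\label{eqn:key}
\sum_{Q \in \Gamma}w_Q(-j)=1-j\delta \quad (1 \le j \le a), \qquad
\sum_{Q \in \Gamma}w_Q(a)=1+a\delta.
\end{align}
\end{Text}

\begin{Lemma}\label{lem:two}
$Y$ has exactly two non-Gorenstein points $Q_1,Q_2$, and both lie on $\Gamma$.
They are quotient singularities with coordinates of weights $(1,-1,a)$.
Their indices satisfy $aE^3=1/r_1+1/r_2$ and $r_1+r_2 \ge 2a$.
\end{Lemma}

\begin{proof}
By (\ref{eqn:key}), $\Gamma$ contains a non-Gorenstein point $Q$. Suppose that
it contains no other. If the basket of $Q$ is one point with $v_q=1$, then
$w_Q(1)=1-w_Q(-1)=\delta$ by (\ref{eqn:factor}). So $w_Q(a) \le a\delta$,
contrary to (\ref{eqn:key}).

Otherwise, as $V \le 2$, the basket of $Q$ gives all of $J$. Thus $J$ is
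$\{(r,1),(r,1)\}$, $\{(4,1),(2,1)\}$ or $\{(r,2)\}$, and $arE^3$ is $2$, $3$
or $4$ respectively. Since $a \ge 2$ and $rE^3 \ge 2$, we have $J=\{(r,2)\}$,
$a=2$ and $\delta=1/r$. Then $w_Q(j) \equiv j/r$ modulo $\bZ$. The coordinates
$x_1,x_2$ have weights $(r \pm 1)/2$, hence orders at least $(r-1)/2r$, and
$x_3$ has order at least $w_Q(2)>1$. So a monomial attaining $w_Q(-2)=(r-2)/r$
must be $x_1$ or $x_2$. Now (\ref{eqn:factor}) gives $w_Q(2)+w_Q(-2)=1$,
contrary to (\ref{eqn:key}).

Hence $\Gamma$ contains at least two non-Gorenstein points. The assertions
follow from $V \le 2$, (\ref{eqn:degree}) and $r_1r_2E^3 \ge rE^3 \ge 2$.
\end{proof}

Write $w_i=w_{Q_i}$, and number the points so that $w_2(-1) \le w_1(-1)$.
Define the positive integer $c$ by $w_2(-1)=c/r_2$.

\begin{Proposition}\label{prp:two}
We have $w_1(1)=1/r_1$, $a<r_1$ and $\delta=1/r_1-c/r_2$.
In particular $r_2>cr_1$.
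\end{Proposition}

\begin{proof}
Each $w_i(a)+w_i(-a)$ is a positive integer, and the two add up to $2$ by
(\ref{eqn:key}). With (\ref{eqn:factor}), this gives
\begin{align*}
w_i(1)+w_i(-1)=w_i(a)+w_i(-a)=1 \qquad (i=1,2).
\end{align*}
Put $\alpha=w_1(1)$ and $\beta=w_2(-1)$. Then $\alpha-\beta=\delta$ by
(\ref{eqn:key}), and $\alpha+\beta \le 1$ by the numbering. So $\beta<1/2$,
and $\beta$ is the least of the four numbers $w_i(\pm1)$.

First we show that
\begin{align}\label{eqn:least}
w_i(j) \ge \beta \quad \textrm{unless } r_i \mid j.
\end{align}
As the coordinates have weights $(1,-1,a)$, this holds at $Q_i$ as soon as
$w_i(a) \ge \beta$. Suppose that $w_i(a)<\beta$. At the other point $Q_k$ we
have $w_k(a)>1-\beta>\beta$ by (\ref{eqn:key}), so (\ref{eqn:least}) holds
there. But $w_k(-a)=1-w_k(a)<\beta$, a contradiction.

Next we show that
\begin{align}\label{eqn:linear}
w_1(-j)=1-j\alpha, \qquad w_2(-j)=j\beta \qquad (1 \le j \le a).
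\end{align}
The two equalities are equivalent by (\ref{eqn:key}), and they hold for $j=1$.
If they first fail at $j$, then $w_2(-j) \le j\beta-1$. Therefore
\begin{align*}
w_1(1-j)+w_2(-j) \le 1-(j-1)\alpha+j\beta-1<\beta.
\end{align*}
By (\ref{eqn:least}), $r_1$ divides $j-1$ and $r_2$ divides $j$. This
contradicts $r_1+r_2 \ge 2a$.

It follows that $w_1(a)=a\alpha$. A monomial attaining $w_1(-2)=1-2\alpha$
does not involve $x_2$, whose order is at least $1-\alpha$. So it is
$x_1^mx_3^n$ with $m+an \equiv -2$ modulo $r_1$, and
\begin{align*}
1-2\alpha \ge (m+an)\alpha \ge (r_1-2)\alpha.
\end{align*}
Hence $\alpha=1/r_1$. Finally $1-a/r_1=w_1(-a)>0$.
\end{proof}

\section{Existence of Du Val sections}\label{sec:existence}
\begin{Text}\label{txt:axis}
Since $2 \le a<r_1$, the only coordinate of weight $1$ at $Q_1$ is $x_1$.
It must attain $w_1(1)=1/r_1$. The map $\Gamma^\sharp \to \bP^1$ has degree
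$r_1$, so $x_1$ has degree one on $\Gamma^\sharp$. Thus $\Gamma^\sharp$ is
smooth with parameter $x_1$, and we choose the coordinates so that it is the
$x_1$-axis. In the same way, if $c=1$, we choose the coordinates at $Q_2$ so
that $\Gamma^\sharp$ is the $x_2$-axis.

At $Q_1$ write $\eta=g_2x_2+g_3x_3$, where $g_2$ and $g_3$ have weights $2$
and $1-a$. Neither weight is $0$ or $1$ modulo $r_1$. Hence, with $\fm$ the
maximal ideal of $Y^\sharp$,
\begin{align}\label{eqn:eta}
\eta \in \fm^2 \quad \textrm{and} \quad
x_1^2 \textrm{ divides } d\eta|_{\Gamma^\sharp} \qquad \textrm{at } Q_1.
\end{align}
\end{Text}

The behaviour at $Q_2$ is detected by a moving curve. As $d(a) \ge 2$, the
system cut out by $|aL|$ on $E$ has positive dimension. So $D=S \cap E$
contains a curve $M \not\subseteq H$. Put $\mu=(L \cdot M)$. Since $D$ also
contains $\Gamma$, we have $\mu \le aE^3-\delta=(c+1)/r_2$.

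\begin{Lemma}\label{lem:moving}
$M$ meets $H$ only at $Q_2$. The orders along $M$ at $Q_2$ satisfy
\begin{align*}
\ord\eta=\mu, \qquad \ord x_1 \ge \mu, \qquad \ord x_2 \ge 1-\mu, \qquad
\ord x_3 \ge a\mu.
\end{align*}
\end{Lemma}

\begin{proof}
The orders of the zeros of $\eta|_M$ add up to $\mu<aE^3<2/r_1<1$. A zero at
a Gorenstein point would contribute at least $1$, and a zero at $Q_1$ at least
$2/r_1$ by (\ref{eqn:eta}). So $Q_2$ is the only zero, and $\ord\eta=\mu$.
In particular $Q_1 \notin M$.

Let $w$ be the function in (\ref{txt:order}) for $Q_2 \in M$. Then
$w(j) \equiv j\mu$ modulo $\bZ$, which gives the bounds for $x_1$ and $x_2$.
If $\mu \le c/r_2$, then $a\mu<a/r_1<1$, and the bound for $x_3$ follows too.

Otherwise $\mu=(c+1)/r_2$, so $D$ is the reduced union of $\Gamma$ and $M$.
The ideal $\cI \subset \cO_D$ of $M$ consists of the sections supported on
$\Gamma$, and is torsion-free of rank one on $\Gamma$. By (\ref{eqn:duality}),
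\begin{align*}
H^1(\cI(aL))^*=\Hom(\cI,\cO_D(-(a+1)L))=\Hom(\cI,\cI(-(a+1)L)).
\end{align*}
This is zero, because the $r$-th power of a non-zero element would embed $\cI$
in a twist of smaller Euler characteristic. Hence, by (\ref{eqn:chi}) and
(\ref{eqn:Delta}),
\begin{align*}
1+a\mu-w(a)=\chi(M,aL) \le \chi(D,aL)=\Delta(a)=1,
\end{align*}
where the last equality uses $a<r_1<r_2$. Thus $w(a) \ge a\mu$.
\end{proof}

\begin{Lemma}\label{lem:Q2}
At $Q_2$ the functions $\eta,x_2,\sigma$ are coordinates on $Y^\sharp$.
In particular $H \cap S=\Gamma$ near $Q_2$, and $c=1$.
\end{Lemma}

\begin{proof}
Put $k=r_2\mu \le c+1$. Since $r_2 \ge c(a+1)+1$, we have $r_2-k \ge ca$.
Consider a monomial $x_1^{p_1}x_2^{p_2}x_3^{p_3}$ of weight $j \in \{1,a\}$,
and write $p_1-p_2+ap_3=j+nr_2$. By (\ref{lem:moving}) its order along $M$ is
at least $j\mu+p_2+nk$.

If $n \ge 0$, then $p_2+nk>0$ unless the monomial is $x_1^j$, or $j=a$ and it
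is $x_3$. If $n<0$, then
\begin{align*}
p_2+nk=p_1+ap_3-j+|n|(r_2-k) \ge p_1+ap_3+ca-j.
\end{align*}
This is positive unless $j=a$, $c=1$ and the monomial is a power of $x_2$.
Such a monomial does not occur in $\sigma$, because $\Gamma^\sharp$ is then
the $x_2$-axis.

So the only possible term of order at most $\mu$ in $\eta$ is $x_1$, and the
only possible terms of order at most $a\mu$ in $\sigma$ are $x_1^a$ and $x_3$.
As $\ord\eta=\mu$, the term $x_1$ occurs in $\eta$ and has order $\mu$.
The coefficient of $x_1^a$ is a linear function on $H^0(Y,aL)$. It vanishes on
$\fm_PH^0(Y,aL)$ because $a<r_2$, and it does not vanish at $\eta^a$.
Hence $x_1^a$ occurs in the general section $\sigma$. Since $\sigma$ vanishes
on $M$, this term has to cancel along $M$, so $x_3$ also occurs in $\sigma$.

The weights $1,-1,a$ are distinct modulo $r_2$, so the first assertion
follows. Then $\eta=\sigma=0$ is a smooth curve with parameter $x_2$. It
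contains $\Gamma^\sharp$, hence equals it, and $w_2(-1)=1/r_2$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{thm:detail})}]
By (\ref{txt:easy}) and (\ref{prp:base}), it suffices to prove
(\ref{thm:detail}(\ref{itm:curve})) in the present situation. We now know that
$\Gamma$ is a smooth rational orbifold curve with two orbifold points, and
\begin{align*}
\deg\omega_\Gamma=-\frac{1}{r_1}-\frac{1}{r_2}, \qquad
\delta=\frac{1}{r_1}-\frac{1}{r_2}.
\end{align*}
Since $\eta$ and $\sigma$ vanish on $\Gamma$, they define a map of line bundles
\begin{align}\label{eqn:wedge}
\omega_\Gamma \to \omega_{\cY}((a+1)L)|_\Gamma \cong \cO_\Gamma(L), \qquad
dt \mapsto d\eta \wedge d\sigma \wedge dt.
\end{align}
It is non-zero by (\ref{lem:Q2}), so its zeros have total order
$\delta-\deg\omega_\Gamma=2/r_1$. By (\ref{eqn:eta}), the factor $d\eta$ alone
contributes at least $2/r_1$ at $Q_1$. Therefore $d\sigma$ does not vanish at
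$Q_1$, and (\ref{eqn:wedge}) has no other zero.

At a Gorenstein point of $\Gamma$, write $Y$ as a hypersurface $\phi=0$ in
$\bC^4$. The non-vanishing of (\ref{eqn:wedge}) means that
$d\phi \wedge d\eta \wedge d\sigma \wedge dt \neq 0$, so $S$ is smooth there.
At each $Q_i$ the equation $\sigma$ has a non-zero linear part of weight $a$.
The preimage of $S$ in $Y^\sharp$ is thus smooth, with coordinates of weights
$(1,-1)$. So the surface $S \subset Y$ has a singularity of type $A_{r_i-1}$
at $Q_i$.

It remains to see that there are no base points off $\Gamma$. A curve in $B$
lies in $H \cap E$, so its degree is at most $E^3<1/r_1$. A curve that misses
$Q_2$ has degree in $\frac{1}{r_1}\bZ$. Hence every curve in $B$ passes through
$Q_2$, and equals $\Gamma$ by (\ref{lem:Q2}). An isolated point of $B$ would be
a Gorenstein point, and would give a non-zero element of $H^0(B,aL)$, contrary
to (\ref{prp:base}(\ref{itm:nosection})). Thus the base locus is $\Gamma$.
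Off $\Gamma$, the general surface $S$ avoids the finitely many singular points
of $Y$ and is smooth by Bertini's theorem. This proves (\ref{thm:detail}), and
with it (\ref{thm:main}).
\end{proof}

\end{document}
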